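# Higher commutativity of the Koszul model for moment-angle complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franz proved that the cochains on a moment-angle complex $\mathcal Z_K$ are naturally quasi-isomorphic, as an associative dga, to the Koszul complex of the Stanley–Reisner ring. We prove that if $\mathcal Z_K$ is $2k$-connected and $(\dim K)!$ is invertible, then the two are naturally equivalent as $E_{2k}$-algebras. The level $2k$ is optimal for every $k$, and the set of inverted primes is optimal for $k=1$. For complexes of bounded dimension without ghost vertices, this determines exactly over which rings and for which $n$ the Koszul complex is always an $E_n$-model.

## 1. Introduction

Let $K$ be a simplicial complex on $[m]$, let $\mathcal Z_K=(D^2,S^1)^K$, and let $R$ be a commutative ring. The Koszul complex is the commutative dga (cdga)
$$A_R(K)=R[K]\otimes\Lambda[s_1,\dots,s_m],\qquad \mathrm ds_i=t_i,\quad |s_i|=1,\quad |t_i|=2,$$
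where $R[K]$ is the Stanley–Reisner ring on the generators $t_i$. We call it an *$E_n$-model* if it is equivalent to $C^*(\mathcal Z_K;R)$ as an $E_n$-algebra over $R$. An $E_1$-model is a dga model. An $E_2$-model also captures the homotopy Gerstenhaber structure.

### Previous results

- Franz [F1, F2] proved that $A_R(K)$ is always an $E_1$-model, naturally for inclusions of subcomplexes.
- Panov and Ray [PR] proved that $A_{\mathbb Q}(K)$ is a cdga model, hence an $E_\infty$-model.
- Davis–Januszkiewicz spaces are $E_2$-formal over every ring (Franz [F3]; see also Horel [H]). Passing to $\mathcal Z_K$ by a relative tensor product loses one level of commutativity, so this gives only an $E_1$-model.
- The sphere $S^n$ is $E_n$-formal, and it is $E_{n+1}$-formal only over $\mathbb Q$-algebras (Heuts and Land [HL], who credit earlier work of Mandell and Berger–Fresse). The case of $S^1$ shows that ghost vertices must be excluded to go beyond $E_1$.
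- Anick [A] constructed commutative models for general simply connected finite complexes after inverting primes in a range that grows with the dimension of the space. For $\mathcal Z_K$ this range grows with $m$. Mandell [M] has conjectured that a finite $n$-connected complex has a commutative $E_n$-model after inverting finitely many primes.

To my knowledge, $E_1$ is the best level previously established for the Koszul model outside characteristic zero.

### New results

Call $K$ *$k$-neighbourly* if every subset of $[m]$ with at most $k$ elements is a face. Equivalently, $\mathcal Z_K$ is $2k$-connected [BP, Ch. 4]. Thus "1-neighbourly" just means that $K$ has no ghost vertices.

**Theorem A.** *Let $d\ge1$ and $1\le k\le d+1$, and suppose that $d!$ is invertible in $R$. For $k$-neighbourly complexes $K$ on $[m]$ of dimension at most $d$, there is an equivalence of $E_{2k}$-algebras*
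$$C^*(\mathcal Z_K;R)\simeq A_R(K),$$
*natural with respect to inclusions of such complexes.*

The inverted primes do not depend on $m$. Every complex without ghost vertices has its Koszul complex as an $E_2$-model over $\mathbb Z[1/(\dim K)!]$, and for graphs this holds over $\mathbb Z$. As one consequence, over a field of characteristic greater than $\dim K$, the cohomology *ring* of the free loop space of $\mathcal Z_K$ is the Hochschild homology of the Koszul complex with its shuffle product.

Inverting primes is unavoidable, however highly connected $\mathcal Z_K$ is.

**Theorem B.** *For every prime $p$ and every $k\ge1$ there is a $k$-neighbourly complex of dimension $(p+1)k-1$ whose Koszul complex is not an $E_2$-model over any field of characteristic $p$.*

For $k=1$ and $p=2$, the example is the boundary of an octahedron together with an isolated vertex.

The level $2k$ cannot be raised, even by inverting more primes or by changing the model.

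**Theorem C.** *For every $k\ge1$ there is a $k$-neighbourly complex $K$ such that, for every field $\mathbb F$ of positive characteristic, $C^*(\mathcal Z_K;\mathbb F)$ is not $E_{2k+1}$-equivalent to any augmented cdga. For $k=1$ one can take a graph on 14 vertices.*

**Corollary D.** *Fix $d,n\ge1$. Then $A_R(K)$ is an $E_n$-model for every $K$ of dimension at most $d$ without ghost vertices if and only if one of the following holds:*

1. *$n=1$;*
2. *$n=2$ and $d!$ is invertible in $R$;*
3. *$R$ is a $\mathbb Q$-algebra.*

*Proof.* Sufficiency follows from [F1], Theorem A and [PR]. If a prime $p$ is not invertible in $R$, then $R$ maps to a field of characteristic $p$, and equivalences are preserved by base change. Theorem C then excludes $n\ge3$. Theorem B with $k=1$ excludes $n=2$ when $p\le d$. ∎

For $k\ge2$ I do not claim that the set of primes in Theorem A is minimal.

**Conventions.** We use the language of [HA]. We write $\mathrm{Mod}_R$ for the derived $\infty$-category of $R$. Limits, tensor products and mapping complexes $\hom$ are derived, and naturality is homotopy coherent. Degrees are cohomological, so $\Sigma^{-1}R$ lies in degree 1 and $\pi_j=H^{-j}$. A complex is *$e$-connective* if $\pi_j=0$ for $j<e$. The symmetric group is $\mathfrak S_r$.

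## 2. Obstruction theory

We use obstruction theory by arity, in the style of Robinson [Ro]. In this section algebras are nonunital, and operads have no operations of arity 0.

Let $V$ be an object of a stable, $R$-linear, presentably symmetric monoidal $\infty$-category. Its endomorphism operad can be represented by a topological operad with
$$\mathrm{End}(V)(r)\simeq\Omega^\infty q_V(r),\qquad q_V(r)=\hom(V^{\otimes r},V).$$
Algebra structures on $V$ are maps from a cofibrant operad to $\mathrm{End}(V)$, and homotopic maps give equivalent algebras. A nonunital lax symmetric monoidal functor $u$ induces a map $\mathrm{End}(V)\to\mathrm{End}(uV)$.

We use two cofibrant operads $\mathcal O$. In both, $\mathcal O(1)$ is a point, and for $r\ge2$ the decomposable operations give a free $\mathfrak S_r$-CW pair $(\mathcal O(r),\partial\mathcal O(r))$. An operad map, or a homotopy, defined in arities below $r$ is determined on $\partial\mathcal O(r)$. Extending it to arity $r$ means extending it equivariantly over $\mathcal O(r)$.

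- For $E_n$ we use the Fulton–MacPherson operad $F_n$. Here $\dim F_n(r)=n(r-1)-1$ [S].
- For $E_\infty$ we use the reduced Boardman–Vogt construction $\mathcal W$ on the Barratt–Eccles operad. The quotient $\mathcal W(r)/\partial\mathcal W(r)$ is equivalent to the suspension of the space of fully grown trees. Its reduced homology is a single module $L_r$, in homological degree $r-2$, and $L_r$ is free of rank one over $\mathbb Z[\mathfrak S_{r-1}]$ [RW].

Fix an operad map $F_n\to\mathcal W$. For a complex $q$ with $\mathfrak S_r$-action, the group of pointed equivariant homotopy classes $\mathcal W(r)/\partial\mathcal W(r)\to\Omega^\infty q$ is
$$\Theta_r(q)=\pi_{r-2}\hom_{R[\mathfrak S_r]}(R\otimes L_r,\,q).$$
Two $E_\infty$-structures *agree through arity $d$* if their restrictions to arities at most $d$ are homotopic.

**Lemma 2.1.**

(a) *If $\Theta_r(q_V(r))=0$ for $2\le r\le d$, then any two $E_\infty$-structures on $V$ agree through arity $d$.*

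(b) *Let $u$ be an exact $R$-linear symmetric monoidal functor, and let $V=uV'$. Suppose that $\Theta_r$ vanishes on the cofibre of $q_{V'}(r)\to q_V(r)$ for all $r>d$. Let $\alpha$ and $\beta'$ be $E_\infty$-structures on $V$ and $V'$ such that $\alpha$ and $u\beta'$ agree through arity $d$. Then $\alpha\simeq u\alpha'$ for a structure $\alpha'$ that agrees with $\beta'$ through arity $d$.*

(c) *If $q_V(r)$ is $n(r-1)$-connective for all $r>d$, then two $E_\infty$-structures on $V$ that agree through arity $d$ are equivalent as $E_n$-structures.*

*Proof.* Proceed by induction on the arity.

In (a), the obstruction to extending a homotopy to arity $r$ is a difference class in $\Theta_r(q_V(r))$.

In (b), the space $\Omega^\infty q_{V'}(r)$ is the fibre of the map from $\Omega^\infty q_V(r)$ to $\Omega^\infty$ of the cofibre. The obstruction to extending a lift from $\partial\mathcal W(r)$ to $\mathcal W(r)$ therefore lies in $\Theta_r$ of the cofibre.

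In (c), restrict to $F_n$. The difference class is a pointed equivariant map $F_n(r)/\partial F_n(r)\to\Omega^\infty q_V(r)$. It is null because the source has only free cells, all of dimension less than $n(r-1)$. ∎

**Lemma 2.2.** *Suppose that $G\subset\mathfrak S_r$ has an orbit on $\{1,\dots,r\}$ whose size is invertible in $R$. Then $\hom_{R[G]}(R\otimes L_r,-)$ preserves $e$-connectivity for every $e$.*

*Proof.* Let $G'$ be the stabilizer in $G$ of a point of this orbit. It is conjugate to a subgroup of $\mathfrak S_{r-1}$, so $R\otimes L_r$ is free over $R[G']$. Since $[G:G']$ is invertible, $R\otimes L_r$ is a finitely generated projective $R[G]$-module. ∎

## 3. Proof of Theorem A

We replace the cochains of the coordinate circles by their cohomology, one circle at a time. Torsion in the symmetric groups can obstruct this only on inputs in which every factor is repeated more than $d$ times. Such inputs have heavily overlapping vertex sets, and we show that the overlap makes them invisible to the $E_{2k}$-operad.

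### 3.1. Diagrams

Let $\mathcal P$ be the poset of subsets of $[m]$, and let $\mathcal K$ be the poset of complexes in Theorem A. Put $\mathcal U=\mathrm{Fun}(\mathcal K^{\rm op},\mathrm{Mod}_R)$, with the pointwise tensor product. The functor
$$\Pi\colon\mathrm{Fun}(\mathcal P^{\rm op},\mathrm{Mod}_R)\to\mathcal U,\qquad(\Pi X)(K)=\lim_{\sigma\in K^{\rm op}}X(\sigma),$$
is exact and lax symmetric monoidal.

For $\tau,J\subset[m]$, define diagrams $e_\tau$ and $\chi_J$ as follows. Put $e_\tau(\sigma)=R$ if $\tau\subset\sigma$, and $\chi_J(\sigma)=R$ if $J\cap\sigma=\varnothing$. All other values are zero, and all maps between nonzero values are identities. Put $W_J=\Pi\chi_J$, so that $W_\varnothing=R$.

Say that $X\in\mathcal U$ *has cells in degrees $\ge b$* if each $X(K)$ is equivalent to a finite complex of finitely generated free modules in degrees $\ge b$.

**Lemma 3.1.**

(a) *For $J\ne\varnothing$, the object $W_J$ has cells in degrees $\ge k$. It is zero if also $|J|\le k$.*

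(b) *If $X$ has cells in degrees $\ge b$, then $\hom_{\mathcal U}(X,W_J)$ is $(b-d-1)$-connective.*

*Proof.* We have $\chi_j=\ker(e_\varnothing\twoheadrightarrow e_{\{j\}})$. Tensoring over $j\in J$ gives a resolution of $\chi_J$ with one term $e_\tau$ in degree $|\tau|$ for each $\tau\subset J$. The diagram $e_\tau$ is right Kan extended from the object $\tau$. Hence $(\Pi e_\tau)(K)$ is $R$ if $\tau\in K$, and zero otherwise. So $W_J(K)$ is the augmented cochain complex of the full subcomplex $K_J$, with the face $\tau$ in degree $|\tau|$.

For (a), choose $v\in J$ and pass to cochains relative to the star of $v$. The remaining faces satisfy $\tau\cup\{v\}\notin K$, so $|\tau|\ge k$. There are none if $|J|\le k$.

For (b), note that $\Pi e_\tau=0$ if $|\tau|>d+1$. Otherwise $\mathcal K$ has a least member $K^\tau$ containing $\tau$, and $\Pi e_\tau$ is right Kan extended from it. Thus $\hom_{\mathcal U}(X,\Pi e_\tau)=\hom_R(X(K^\tau),R)$ is $b$-connective. Now use the resolution. ∎

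Consider two nonunital $E_\infty$-algebras with underlying complex $\Sigma^{-1}R$: the reduced cochains $U^{\rm top}=\tilde C^*(S^1;R)$, and the cdga $U^0$ with zero product. The diagram $\chi_j$ is an ideal in the constant diagram $R$. For any choices $U_j\in\{U^{\rm top},U^0\}$ we therefore have an $E_\infty$-algebra
$$\mathcal A(U_1,\dots,U_m)=\Pi\Big(\bigotimes_{j=1}^m(R\oplus\chi_j\otimes U_j)\Big)\quad\text{in }\mathcal U.$$

If all $U_j=U^{\rm top}$, this is $K\mapsto C^*(\mathcal Z_K;R)$. Indeed, collapsing the discs gives a natural equivalence $\mathcal Z_K\simeq\operatorname{hocolim}_{\sigma\in K}(S^1)^{[m]\setminus\sigma}$.

If all $U_j=U^0$, it is $K\mapsto A_R(K)$. Indeed, the inclusions $\Lambda[s_j:j\notin\sigma]\to A_R(\sigma)$ are natural quasi-isomorphisms. Moreover $A_R(K)$ is the strict limit of the $A_R(\sigma)$, and this is a homotopy limit because in each degree the diagram is a finite sum of diagrams $e_\tau$.

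It therefore suffices to change a single $U_i$, keeping the other $U_j$ fixed. Put
$$X=\bigotimes_{j\ne i}(R\oplus\chi_j\otimes U_j),\qquad D=\Pi X,\qquad M=\Pi(X\otimes\chi_i).$$
Then $M$ is a nonunital $E_\infty$-algebra in $D$-modules, and $\mathcal A(U_1,\dots,U_m)$ is the unitalization $D\oplus(M\otimes U_i)$. So Theorem A follows from the next statement.

**Proposition 3.2.** *$M\otimes U^{\rm top}$ and $M\otimes U^0$ are equivalent as nonunital $E_{2k}$-algebras in $D$-modules.*

### 3.2. A filtration measuring overlap

Let $\mathcal S$ be the monoid of subsets of $[m]\setminus\{i\}$ under union, regarded as a discrete category. Regard $\mathbb Q$ as an ordered monoid under addition. Equip
$$\mathcal F=\mathrm{Fun}(\mathcal S\times\mathbb Q,\mathcal U),\qquad\mathcal G=\mathrm{Fun}(\mathcal S,\mathcal U)$$
with Day convolution. The colimit functors $u\colon\mathcal F\to\mathcal G$ and $\mathcal G\to\mathcal U$ are symmetric monoidal.

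For $Y\in\mathcal U$, let $Y\langle I,a\rangle\in\mathcal F$ have value $Y$ at $(I,b)$ for $b\ge a$, and zero elsewhere. Then
$$Y\langle I,a\rangle\otimes Y'\langle J,b\rangle=(Y\otimes Y')\langle I\cup J,a+b\rangle,$$
$$\hom_{\mathcal F}(Y\langle I,a\rangle,Y'\langle J,b\rangle)=\begin{cases}\hom_{\mathcal U}(Y,Y')&\text{if }I=J\text{ and }a\ge b,\\0&\text{otherwise.}\end{cases}\tag{1}$$
After applying $u$, the same formula holds without the condition $a\ge b$.

The object $R\langle\{j\},1\rangle$ is a nonunital commutative algebra through the inclusion $R\langle\{j\},2\rangle\subset R\langle\{j\},1\rangle$. Replace $U_j$ by $U_j\langle\{j\},1\rangle$ in the definitions of $D$ and $M$. This gives an $E_\infty$-algebra $D'$ in $\mathcal F$ and a nonunital $E_\infty$-$D'$-algebra $M'$, with underlying objects
$$D'=\bigoplus_{I\in\mathcal S}\Sigma^{-|I|}W_I\langle I,|I|\rangle,\qquad M'=\bigoplus_{I\in\mathcal S}\Sigma^{-|I|}W_{I\cup\{i\}}\langle I,|I|\rangle.$$
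Their images under $u$ are $\mathcal S$-graded lifts of $D$ and $M$, which we again call $D$ and $M$. It suffices to prove Proposition 3.2 for these lifts.

Define
$$c=\frac{kd}{d+1},\qquad V'=M'\otimes\Sigma^{-1}R\langle\varnothing,-c\rangle,\qquad V=uV'=\Sigma^{-1}M.$$
We form $q_{V'}(r)$ in $D'$-modules and $q_V(r)$ in $D$-modules.

**Lemma 3.3.** *Let $r>d$. Then:*

(a) *$\Theta_r$ vanishes on the cofibre of $q_{V'}(r)\to q_V(r)$;*

(b) *$q_{V'}(r)$ is $2k(r-1)$-connective.*

*Proof.* Let $\bar D'$ be the cofibre of the unit of $D'$. It is the sum of the terms with $I\neq\varnothing$. The skeleta of the bar resolution give an exhaustive filtration of the $D'$-module $M'$ with associated graded $D'\otimes N$, where
$$N=\bigoplus_{l\ge0}(\Sigma\bar D')^{\otimes l}\otimes M'=\bigoplus_\lambda N_\lambda\langle I_\lambda,a_\lambda\rangle.$$
Here $\lambda=(I_1,\dots,I_l;I_0)$ runs over words of nonempty sets with $|I_0|\ge k$; the other terms vanish by Lemma 3.1(a). We have
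$$I_\lambda=\bigcup_jI_j,\qquad a_\lambda=\sum_j|I_j|\ge\max(k,|I_\lambda|).$$
By Lemma 3.1(a), $N_\lambda$ has cells in degrees $\ge a_\lambda+k+l(k-1)\ge a_\lambda+k$.

Take $r$-th tensor powers of this filtration, over $D'$ and over $D$, and map into $V'$ and $V$ with the appropriate shifts. This expresses $q_{V'}(r)\to q_V(r)$ as the limit of an $\mathfrak S_r$-equivariant map of towers. Each layer is a finite sum indexed by the tuples $(\lambda_1,\dots,\lambda_r)$ with a given sum of lengths $l$, and $\mathfrak S_r$ permutes these tuples. For such a tuple put
$$I=\bigcup_jI_{\lambda_j},\qquad a=\sum_ja_{\lambda_j},\qquad w=a-|I|\ge0.$$
Its contribution to $q_V(r)$ is
$$Y=\Sigma^{r-1}\hom_{\mathcal U}\big(N_{\lambda_1}\otimes\dots\otimes N_{\lambda_r},\ \Sigma^{-|I|}W_{I\cup\{i\}}\big).$$
By Lemma 3.1(b), $Y$ is $e$-connective, where
$$e=(r-1)+rk+w-(d+1).\tag{2}$$
By (1), the contribution of the tuple to $q_{V'}(r)$ maps to $Y$ by an equivalence if $a-rc\ge|I|-c$, that is, if $w\ge c(r-1)$. Otherwise that contribution is zero.

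We will use that the limit of a tower with $e$-connective layers is $e$-connective. There is no $\lim^1$ term in degree $e-1$, because the transition maps are surjective on $\pi_e$.

(a) The layers of the cofibre consist of the $Y$ with $w<c(r-1)$. Suppose that every word occurring in such a tuple occurred at least $d+1$ times. Then $a\ge(d+1)|I|$, and hence
$$w\ge\frac d{d+1}\,a\ge\frac d{d+1}\,kr=cr,$$
a contradiction. So the stabilizer $G$ of the tuple has an orbit of size at most $d$ on $\{1,\dots,r\}$. This size is invertible in $R$.

After applying $\hom_{R[\mathfrak S_r]}(R\otimes L_r,-)$, the $\mathfrak S_r$-orbit of the tuple contributes $\hom_{R[G]}(R\otimes L_r,Y)$. Since $r\ge d+1$, formula (2) gives $e\ge r-1$. By Lemma 2.2 every layer is $(r-1)$-connective. So is the limit, and its $\pi_{r-2}$ vanishes.

(b) The layers of $q_{V'}(r)$ consist of the $Y$ with $w\ge c(r-1)$. Using $k\le d+1$ and $r-1\ge d$, we get
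$$\begin{aligned}e-2k(r-1)&=k+w-(k-1)(r-1)-(d+1)\\&\ge k+(r-1)\Big(1-\frac k{d+1}\Big)-(d+1)\\&\ge\frac k{d+1}-1>-1.\end{aligned}$$
The left side is an integer, so it is nonnegative. ∎

### 3.3. Proof of Proposition 3.2

The complex $q_{\Sigma^{-1}R}(r)\simeq\Sigma^{r-1}R$ is $(r-1)$-connective. By Lemma 2.2, $\Theta_r$ vanishes on it for $2\le r\le d$. By Lemma 2.1(a), the structures $U^{\rm top}$ and $U^0$ agree through arity $d$. Applying $M\otimes-$, we see that the structures $\alpha=M\otimes U^{\rm top}$ and $\beta=M\otimes U^0$ on $V$ agree through arity $d$.

Giving $\Sigma^{-1}R\langle\varnothing,-c\rangle$ the zero product defines a structure $\beta'$ on $V'$ with $u\beta'=\beta$. By Lemmas 3.3(a) and 2.1(b), $\alpha$ lifts to a structure $\alpha'$ on $V'$ that agrees with $\beta'$ through arity $d$. By Lemmas 3.3(b) and 2.1(c), $\alpha'$ and $\beta'$ are $E_{2k}$-equivalent. Applying $u$ proves Proposition 3.2, and hence Theorem A. ∎

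**Remark 3.4.** The dimension bound was used only in Lemma 3.1(b). For a single complex, take $\mathcal K=\{K\}$. The hypothesis $\dim K\le d$ can then be weakened to $\tilde H^j(K_J;R)=0$ for all $J$ and all $j>d$. Over a field, this says that $R[K]$ has Castelnuovo–Mumford regularity at most $d+1$.

## 4. Proof of Theorem B

From now on, coefficients lie in a field $\mathbb F$ of characteristic $p$. Both counterexamples rest on the following standard contrast between cochains and cdgas.

**Lemma 4.1.** *Let $A$ be an augmented $E_\infty$-algebra whose reduced cohomology lies in degrees $\ge n\ge1$. Then $\mathrm{Bar}^nA$ has no cohomology in negative degrees, and $H^0\mathrm{Bar}^nA$ is a connected bialgebra. Its primitives are the $n$-fold suspensions $[x]$ of the classes $x\in H^nA$. Moreover:*

(a) *if $A$ is a cdga, then $[x]^p=0$;*

(b) *if $A=C^*(X)$ for an $(n-1)$-connected space $X$, then $[x]^p\ne0$ for $x\ne0$.*

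*Proof.* The algebra $A'=\mathrm{Bar}^{n-1}A$ has reduced cohomology in degrees $\ge1$, with $H^1A'=H^nA$. Using a minimal $A_\infty$-model, we see that $H^0\mathrm{Bar}A'$ is a subcoalgebra of the tensor coalgebra on $H^1A'$ and contains $H^1A'$. This gives the first assertions.

In (a), the product is the shuffle product, so $[z]^p=p!\,[z|\cdots|z]=0$ for every cocycle $z\in A'$ of degree 1.

In (b), the $E_\infty$-map $\mathrm{Bar}^nC^*(X)\to C^*(\Omega^nX)$ sends $[x]$, up to sign, to the function $\pi_nX\to\mathbb F$ given by evaluating $x$. This function is nonzero by the Hurewicz theorem, and so is its $p$-th power. ∎

### 4.1. The example

Take disjoint sets $S_0,\dots,S_p$ of size $k+1$. Let $K'$ be the join of the boundaries of the simplices $S_j$. Add one vertex $*$, and let $K$ consist of the faces of $K'$ and all sets of at most $k$ vertices. Then $K$ is $k$-neighbourly of dimension $(p+1)k-1$.

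Put $Z=\mathcal Z_{K'}=(S^{2k+1})^{p+1}$, so that $Z\times S^1\subset\mathcal Z_K$. Write $\Lambda=H^*(Z)=\Lambda[a_0,\dots,a_p]$, with augmentation ideal $\mathfrak m$. Define
$$H=\Lambda\oplus\mathfrak ms\ \subset\ \Lambda\otimes\Lambda[s]=H^*(Z\times S^1).$$

**Lemma 4.2.** *If $A_{\mathbb F}(K)$ is an $E_2$-model, then there is a map $F\colon H\to\Lambda\otimes C^*(S^1)$ of $E_2$-algebras under $\Lambda$ that induces the inclusion on cohomology.*

*Proof.* Let $B(K)$ be the quotient of the Koszul complex by all $t_v^2$ and $s_vt_v$. It is quasi-isomorphic to the Koszul complex [F1]. Represent $a_j$ by $s_v\prod_{v'\in S_j\setminus\{v\}}t_{v'}$ for some $v\in S_j$. This gives a quasi-isomorphism $\Lambda\subset B(K')$, and $a_jt_*=0$ in $B(K)$.

If $L$ is the link of $*$, regarded as a complex on $\bigcup_jS_j$, then
$$B(K)=B(K')\oplus B(K')s_*\oplus B(L)t_*.$$
Choose a space $Y$ of cocycles representing the cohomology of $B^{>0}(L)t_*$. The span of $s_*$ and $t_*$ is acyclic. Hence $\Lambda\oplus\mathfrak ms_*\oplus Y$ is a quasi-isomorphic subalgebra of $B(K)$ with zero differential. Thus $B(K)$ is formal as a cdga, and its cohomology contains $H$.

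By hypothesis there is now an $E_2$-equivalence $H^*B(K)\to C^*(\mathcal Z_K)$. After precomposing with a ring automorphism, we may assume that it induces the natural isomorphism of [F1]. Restricting to $H$ and to $Z\times S^1$ gives an $E_2$-map $H\to C^*(Z)^{S^1}$ that induces the inclusion.

View this map as a family of $E_2$-maps $F_t\colon H\to C^*(Z)$ indexed by $t\in S^1$. Each $F_t|_\Lambda$ is an equivalence. The family $(F_t|_\Lambda)^{-1}F_t$ defines a map
$$F\colon H\to\Lambda^{S^1}=\Lambda\otimes C^*(S^1)$$
under $\Lambda$. The equivalence $\Lambda^{S^1}\to C^*(Z)^{S^1}$ given by the $F_t|_\Lambda$ fixes $s$ and all $a_j$ in cohomology. So $F$ still induces the inclusion. ∎

### 4.2. A Hochschild class

Suppose that $F$ exists. By Dunn additivity, an $E_2$-algebra is an associative algebra in $E_1$-algebras. This has two consequences. First, Hochschild homology is symmetric monoidal, so $HH_*(F)$ is a ring homomorphism. Second, an $E_2$-algebra under $\Lambda$ is a $\Lambda$-module in $E_1$-algebras, so $F$ is a map of associative $\Lambda$-algebras.

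For an associative $\Lambda$-algebra $E$ with a $\Lambda$-algebra map $f\colon E\to\Lambda$, there is a natural map
$$\rho_f\colon HH_*(E/\mathbb F)\to HH_*(E/\Lambda;\Lambda_f),$$
where $\Lambda_f$ is $\Lambda$ regarded as a bimodule through $f$. For $E=\Lambda\otimes C^*(S^1)$ and evaluation at the base point, this is a ring homomorphism
$$\rho_{\rm ev}\colon HH_*(E/\mathbb F)\to\Lambda\otimes H^*\mathrm{Bar}\,C^*(S^1).$$

Let $\mathsf B\colon H^*E\to HH_*(E/\mathbb F)$, $y\mapsto1[y]$, be Connes' operator. It is natural for $E_1$-maps. Consider the shuffle product
$$\omega=a_0\cdot\mathsf B(a_1s)\cdots\mathsf B(a_ps)\in HH_*(H/\mathbb F).$$
For $f=\mathrm{ev}\circ F$, naturality gives $F_*\rho_f(\omega)=\rho_{\rm ev}F_*(\omega)$. By multiplicativity and Lemma 4.1(b),
$$\rho_{\rm ev}F_*(\omega)=\pm a_0a_1\cdots a_p\otimes[s]^p\ne0.$$
This contradicts the following lemma, which therefore completes the proof of Theorem B.

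**Lemma 4.3.** *We have $\rho_f(\omega)=0$ for every map $f\colon H\to\Lambda$ of $E_1$-$\Lambda$-algebras.*

*Proof.* Tensor products in this proof are over $\Lambda$. Give each $a_j$ weight 1.

*Step 1: a resolution.* Let $P=\bigoplus_jP_j\to\mathfrak m$ be the minimal free resolution, regarded as a dg module with differential $\partial$. Exterior algebras are Koszul, so $P_j$ is generated in weight $j+1$. Let $e_j\in P_0$ lift $a_j$.

Let $X=\bigoplus_{r\ge0}P^{\otimes r}$ be the tensor coalgebra, and let $X_{r,j}$ be the part of $P^{\otimes r}$ of resolution degree $j$. An element of weight $w$ in $X_{r,j}$ has cohomological degree $(2k+1)w-j$. Let $\mu\colon P^{\otimes r}\to\Lambda$ be multiplication. We claim:

$(*)$ *In weight $p+1$, the map $\mu$ is an isomorphism on homology in resolution degrees $j\le p-r$.*

Indeed, the cone of $P^{\otimes r}\to P^{\otimes(r-1)}$ is equivalent to $P^{\otimes(r-1)}\otimes\mathbb F$. The weight $p+1$ part of the latter is concentrated in resolution degree $p+2-r$. So $(*)$ follows by induction on $r$.

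*Step 2: a representative of the class.* The square-zero extension $\tilde H=\Lambda\oplus\Sigma^{-1}P$ is a cdga quasi-isomorphic to $H$, and its bar construction over $\Lambda$ is $X$. The cobar construction $\Omega X\to\tilde H$ is a cofibrant resolution. Hence $f$ is represented by a twisting cochain $\phi\colon X\to\Lambda$ of degree 1 with $\phi(1)=0$.

For an $\Omega X$-bimodule $Q$, Hochschild homology over $\Lambda$ is computed by $X\otimes Q$ with the usual two-sided twisted differential. For $Q=\Lambda_f$ this is $X$ with differential
$$\partial_\phi=\partial\pm(\phi\otimes1-1\otimes\phi)\Delta.$$
Put
$$z=\sum_{\sigma\in\mathfrak S_p}\sigma\cdot(a_0e_1\otimes e_2\otimes\dots\otimes e_p)\in X_{p,0},$$
where permutations act with Koszul signs. Since $\Delta z$ is symmetric, $z\otimes1$ is a cycle in $X\otimes\Omega X$. Its image in the Hochschild complex $X\otimes\tilde H$ represents the image of $\pm\omega$. Therefore $\rho_f(\omega)$ is represented by $\pm z\in(X,\partial_\phi)$, whichever representative $\phi$ we choose.

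*Step 3: normalizing $\phi$.* All degrees in $\Lambda$ are divisible by $2k+1\ge3$. So $\phi$ vanishes on $X_{r,0}$ and $X_{r,2}$, and it preserves weight on $X_{r,1}$. We arrange, by induction on $r$, that $\phi$ vanishes on $X_{r,1}$ for all $r<p$.

Suppose this holds in lengths below $r$. The twisting cochain equation on $X_{r,2}$ then says that $\phi\partial=0$. Taking the coefficient of $a_0\cdots a_p$ identifies weight-preserving $\Lambda$-linear maps $X_{r,j}\to\Lambda$ with linear functionals on the weight $p+1$ part of $X_{r,j}$. By $(*)$, this part has no homology in resolution degree 1. Hence $\phi|_{X_{r,1}}=h\partial$ for a weight-preserving map $h\colon X_{r,0}\to\Lambda$.

The gauge transformation by $1\pm h$ in the convolution algebra replaces $\phi$ by a homotopic twisting cochain. It changes nothing in lengths below $r$, and it removes $\phi|_{X_{r,1}}$.

*Step 4: the class is a boundary.* We have $\mu(z)=p!\,a_0\cdots a_p=0$. By $(*)$ with $r=p$ and $j=0$, we can write $z=\partial\eta$ with $\eta\in X_{p,1}$. By Step 3, the only possibly nonzero twisting terms in $\partial_\phi\eta$ are the two that apply $\phi$ to the whole of $\eta$. These cancel, so $z=\partial_\phi\eta$. ∎

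## 5. Proof of Theorem C

The obstruction here is the difference between additive and multiplicative formal groups in characteristic $p$, as seen on their invariant vector fields.

### 5.1. A consequence of having a commutative model

Over a commutative ring $T$, the functor $\mathrm{Bar}^n$ from augmented $E_n$-algebras to $E_n$-coalgebras is symmetric monoidal and commutes with base change. The Koszul dual of $S$ is the $E_n$-algebra $S^!=\hom_T(\mathrm{Bar}^nS,T)$ [HA, §§5.2.3, 5.2.5]. We need two further facts.

**(K1)** Let $S$ be connective, and let $J$ be the augmentation ideal of $\pi_0S$. Then, naturally,
$$H^n(S^!)=\mathrm{Hom}_T(J/J^2,T)=\mathrm{Der}_T(\pi_0S,T).$$
This holds because the reduced homology of $\mathrm{Bar}\,S$ starts with $J/J^2$ in homological degree 1, and each further bar construction shifts the lowest group by one.

**(K2)** Let $A$ be an augmented $E_n$-algebra over a field. If its reduced cohomology lies in degrees $\ge n$ and is finite-dimensional in each degree, then $A\simeq A^{!!}$ [DAG, Theorem 4.4.5].

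**Proposition 5.1.** *Let $n\ge2$, let $X$ be an $(n-1)$-connected finite complex, and put $H=H^*(X)$. Suppose that $C^*(X)$ is $E_n$-equivalent to an augmented cdga. Then there exist*

- *a finite-dimensional commutative local $\mathbb F$-algebra $(T,\mathfrak n)$ with residue field $\mathbb F$,*
- *a graded $T$-algebra automorphism $\psi$ of $T\otimes H$ that is the identity modulo $\mathfrak n$,*
- *$T$-linear isomorphisms $\partial,\partial'\colon T\otimes H^n\to\mathrm{Der}_{\mathbb F}(T)$ with $\partial'=\partial\circ\psi$,*

*such that for all $x,y\in H^n$,*
$$[\partial_x,\partial_y]=[\partial'_x,\partial'_y]=0,\qquad(\partial_x)^p=0,\qquad(\partial'_x)^p\ne0\ \text{ if }x\ne0.$$

*Proof.* Let $B$ be the cdga, and let $A$ denote either $B$ or $C^*(X)$.

*Augmentations.* The $E_n$-algebra $A$ can be built from free cells of degrees $\ge n$: start with the free algebra on $H^{>0}A$, and repeatedly cone off a basis of the kernel of the map to $H^*A$. No cells of lower degree are needed, because for $r\ge2$ an $r$-ary operation on classes of degree $\ge n$ has degree at least $rn-(n-1)(r-1)>n$. The space of $E_n$-augmentations of $A$ is thus the limit of a tower with simply connected fibres, and so it is connected. We may therefore assume that the given equivalence preserves augmentations.

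*Invariants of the $E_n$-structure.* Put $C=\mathrm{Bar}^nA$, $S=A^!=C^\vee$ and $O=\pi_0S$. By Lemma 4.1, $S$ is connective, and $O$ is dual to a connected cocommutative coalgebra with a finite-dimensional space of primitives. So $O$ is a complete Noetherian local ring, and $\mathrm{Der}_{\mathbb F}(O,\mathbb F)$ is that space of primitives.

Let $T$ be the quotient of $O$ by the ideal generated by the $p$-th powers of the elements of its maximal ideal. Then $T$ is finite-dimensional, every derivation of $O$ descends to $T$, and $\mathrm{Der}_{\mathbb F}(O,T)=\mathrm{Der}_{\mathbb F}(T)$.

The $E_n$-map $S\to O\to T$ extends to a $T$-linear augmentation $\xi$ of $T\otimes S$. Taking the Koszul dual over $T$, define
$$\mathcal H=H^*\big((T\otimes S,\xi)^!\big).$$
This is a graded $T$-algebra, and $\mathcal H^n=\mathrm{Der}_{\mathbb F}(T)$ by (K1). The ring $T$, the algebra $\mathcal H$ and this identification depend only on the augmented $E_n$-algebra $A$.

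*Trivialization by the $E_\infty$-structure.* Since $A$ is $E_\infty$, the coalgebra $C$ is a commutative algebra in $E_n$-coalgebras. Dualize the map of $E_n$-coalgebras
$$T^\vee\otimes C\to C\otimes C\xrightarrow{\ \rm mult\ }C$$
and extend $T$-linearly. This gives an $E_n$-endomorphism $\theta$ of $T\otimes S$. It reduces to the identity modulo the nilpotent ideal $\mathfrak n$, so it is an equivalence. If $\varepsilon$ is the original augmentation of $S$, then $(1\otimes\varepsilon)\theta=\xi$.

Thus $\theta$ and (K2) give an isomorphism of graded $T$-algebras
$$\iota_A\colon T\otimes H^*A\cong T\otimes H^*(S^!)\xrightarrow{\ \cong\ }\mathcal H.$$
In degree $n$, identify $H^nA$ with the primitives of $H^0C$ by (K2) and (K1). Then $\iota_A$ sends a primitive $x$ to the derivation $(1\otimes x)\theta$. This is the derivation of $T$ induced by the transpose of multiplication by $x$ on $H^0C$. Consequently these derivations commute, and $\iota_A(x)^p=\iota_A(x^p)$. By Lemma 4.1, this $p$-th power vanishes for $A=B$, and it is nonzero for $A=C^*(X)$ and $x\ne0$.

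Finally, put $\psi=\iota_B^{-1}\iota_{C^*(X)}$, and use its reduction modulo $\mathfrak n$ to identify $H^*B$ with $H$. Take $\partial$ and $\partial'$ to be the degree $n$ parts of $\iota_B$ and $\iota_{C^*(X)}$. ∎

### 5.2. The example

Let $\Gamma$ be the graph on the 14 vertices
$$1,\dots,6,\qquad l',\ l''\quad(1\le l\le4),$$
whose **non-edges** are exactly
$$13,\ 14,\ 23,\ 24,\ 36,\ 45,\ 56,\qquad ll',\ l'l''\quad(1\le l\le4).$$
Regard $\Gamma$ as a one-dimensional complex. For $k=1$ take $K=\Gamma$.

For general $k$, replace each vertex $v$ by a set $S_v$, of size 1 if $v\in\{1,2\}$ and of size $k$ otherwise. Declare $\sigma$ to be a face of $K$ if $\{v:S_v\subset\sigma\}\in\Gamma$. This is the simplicial wedge construction of [BBCG]. The minimal non-faces of $K$ are the sets $\bigcup_{v\in N}S_v$, where $N$ is a minimal non-face of $\Gamma$. Since $12$ is an edge, they have at least $k+1$ elements. So $K$ is $k$-neighbourly.

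Put $n=2k+1$ and $H=H^*(\mathcal Z_K)$. By [BBCG], $H$ is the ring $H^*(\mathcal Z_\Gamma)$ up to even degree shifts of its multigraded pieces. By the Hochster–Baskakov formula [BP, §4.5],
$$H=\bigoplus_JH_J,\qquad H_J\cong\tilde H^*(\Gamma_J),$$
where $J$ runs over sets of vertices of $\Gamma$. We have $H_IH_J\subset H_{I\cup J}$, and this product is zero if $I\cap J\ne\varnothing$.

Each non-edge $e$ gives a generator $x_e$ of $H_e$. A product $x_ex_f$ is nonzero exactly when $\Gamma_{e\cup f}$ is a 4-cycle. The group $H^n$ is spanned by the classes of the minimal non-faces of $K$ of size $k+1$. These are certain classes $x_e$, among them all those with
$$e\in E=\{13,14,23,24\}.$$

**Lemma 5.2.** *Let $(T,\mathfrak n)$ and $\psi$ be as in the first two items of Proposition 5.1. Then $\psi(x_e)=g_ex_e$ for $e\in E$, where the $g_e\in T$ are units satisfying*
$$g_{13}\,g_{24}=g_{14}\,g_{23}.$$

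*Proof.* For non-edges $e$ and $f$, let $\psi_{fe}$ be the coefficient of $x_f$ in $\psi(x_e)$. Fix $e=ij\in E$, and let $\mathfrak a\subset T$ be the ideal generated by the $\psi_{fe}$ with $f\ne e$.

The only non-edge meeting both $\{i,i',i''\}$ and $\{j,j',j''\}$ is $e$. Given $f\ne e$, we can therefore choose $l\in e$ such that $f$ misses $\{l,l',l''\}$. For $h=l'l''$ we then have $x_ex_h=0$ and $x_fx_h\ne0$.

The only nonempty proper subsets $I\subset f\cup h$ with $H_I\ne0$ are $f$ and $h$. So the $H_{f\cup h}$-component of $\psi(x_e)\psi(x_h)=0$ gives
$$\psi_{fe}\psi_{hh}=\psi_{he}\psi_{fh}.$$
Here $\psi_{hh}$ is a unit, $\psi_{he}\in\mathfrak a$ and $\psi_{fh}\in\mathfrak n$. Hence $\mathfrak a\subset\mathfrak n\mathfrak a$, so $\mathfrak a=0$. This proves that $\psi(x_e)=g_ex_e$ with $g_e$ a unit.

Now choose generators $y\in H_{\{4,5,6\}}$ and $y'\in H_{\{3,5,6\}}$; both spaces are one-dimensional. For $i=1,2$, the full subgraph on $\{i,3,4,5,6\}$ is a pentagon. Its moment-angle complex is a closed orientable manifold. By Poincaré duality,
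$$x_{i3}\,y=\lambda_i\,x_{i4}\,y'\ne0\qquad\text{for some }\lambda_i\in\mathbb F^\times.$$
Let $b$ be the coefficient of $y$ in $\psi(y)$, and let $b'$ be that of $y'$ in $\psi(y')$. Both are units. Apply $\psi$ to the displayed relation and take the $H_{\{i,3,4,5,6\}}$-component. This gives $g_{i3}b=g_{i4}b'$ for $i=1,2$, and the claimed identity follows. ∎

*Proof of Theorem C.* Suppose that $C^*(\mathcal Z_K)$ is $E_n$-equivalent to an augmented cdga. Apply Proposition 5.1, and write $\partial_e=\partial_{x_e}$ and $\partial'_e=\partial'_{x_e}$. By Lemma 5.2, $\partial'_e=g_e\partial_e$ for $e\in E$. For distinct $e,f\in E$,
$$0=[\partial'_e,\partial'_f]=g_e\,\partial_e(g_f)\,\partial_f-g_f\,\partial_f(g_e)\,\partial_e.$$
The $\partial_e$ are linearly independent over $T$, so $\partial_e(g_f)=0$.

Since $g_{13}=g_{14}g_{23}g_{24}^{-1}$, it follows that $\partial_{13}(g_{13})=0$ as well. Therefore
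$$(\partial'_{13})^p=g_{13}^p\,(\partial_{13})^p=0,$$
contradicting Proposition 5.1. ∎
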